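\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\A{{\mathbb A}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\LL{{\mathcal L}}
\def\OO{{\mathcal O}}
\def\kb{{\bar k}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem*{BL}{\indent\sc Theorem BL}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}

\title{\uppercase{The fields generated by the algebraic points of a curve}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To a curve $X$ over a number field $k$ one may attach {\it the set of all the fields $k(P)$}, where $P$ runs through the algebraic points of $X$. Mazur and Rubin asked whether this set determines $X$ up to isomorphism over $\kb$.

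We answer this question in every genus. We shall prove that {\it the set determines the genus and, if the genus is not $1$, it determines the curve, even up to isomorphism over $k$}. In genus $1$ the answer is negative: {\it arbitrarily many elliptic curves with distinct $j$-invariants may yield the same set of fields}.

In genus $\ge 2$ we use the weak Bombieri--Lang conjecture, whose proof has appeared in a very recent preprint. The main point is a theorem of Hilbert type: unless $X$ dominates a given curve $Y$ of genus $\ge 2$, every map $X\to\P_1$ of degree $\ge2$ has many fibers over whose residue fields $Y$ acquires no new point.
\end{abstract}

\section{Introduction}

Our subject is the amount of information on a curve which is retained by {\it the fields of definition of its algebraic points}, once the points themselves are forgotten.

We fix a number field $k$ and an algebraic closure $\kb$. Varieties are geometrically integral, and curves are moreover smooth and projective.

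\smallskip

{\tt Definition}. For a curve $X/k$ we put $\LL(X)=\{k(P)\, :\, P\in X(\kb)\}$, a set of subfields of $\kb$.

\smallskip

For $X=\P_1$ we find all the finite extensions of $k$. In their paper on Diophantine stability, {\sc Mazur} and {\sc Rubin} \cite{MR} showed that many fields are missing when the genus is positive, and they raised the following question (\cite{MR}, \S 1):

\smallskip

{\it If $\LL(X)=\LL(Y)$, are the curves $X$ and $Y$ isomorphic over $\kb$?}

\smallskip

An isomorphism over $k$ cannot be expected in all cases, because of examples in genus $1$ due to {\sc Krashen} and reported in \cite{MR}.

\smallskip

$\bullet$ It is easy to produce fields in $\LL(X)$: one takes the fibers of a map $\varphi:X\to\P_1$ above rational points. The local behaviour of these fields is restricted by the geometry of $\varphi$; see the work of {\sc Bal\c{c}\i k--Chan--Liu--Viray} \cite{BCLV}.

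\smallskip

$\bullet$ It is harder to show that one of these fields does {\it not} lie in $\LL(Y)$. Equality between the fields $k(P)$ and $k(Q)$ imposes no evident algebraic relation on $P\in X$ and $Q\in Y$, and {\it a priori} it says nothing on the height of $Q$.

\medskip

{\tt The Diophantine input}. We shall overcome the last difficulty by means of the following statement, known as the weak Bombieri--Lang conjecture.

\begin{BL}
Let $V$ be a projective variety of general type and of positive dimension over a number field $K$. Then $V(K)$ is not Zariski-dense in $V$.
\end{BL}

A stronger form is proved in the preprint \cite{O} by OpenAI; see also \cite{RD}, \S 2, for the statement. A proof was announced also by {\sc Alp\"oge}, as reported in \cite{SU}. This work dates from December 2026; we have not checked it, and we use Theorem BL as a black box. Our results on curves of genus $\ge 2$ depend on it, whereas those in genus $0$ and $1$ do not.

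\subsection{Our main results}

Outside genus $1$ the question has an affirmative answer, in a stronger form than was asked.

\begin{theorem}\label{T.main}
Let $X,Y$ be curves over $k$ with $\LL(X)=\LL(Y)$. Then $X$ and $Y$ have the same genus. If this genus is different from $1$, they are isomorphic over $k$.
\end{theorem}

The exception cannot be removed, even if we are content with an isomorphism over $\kb$.

\begin{theorem}\label{T.one}
For every integer $m\ge 2$ there exist a number field $k$ and elliptic curves $E_1,\ldots,E_m$ over $k$, with pairwise distinct $j$-invariants, such that $\LL(E_1)=\cdots=\LL(E_m)$.
\end{theorem}

In genus $\ge 2$ a small part of $\LL(X)$ is already enough. Recall that the gonality of $X$ is the least degree of a non-constant morphism $X\to\P_1$ defined over $k$.

\begin{theorem}[Addendum to Theorem \ref{T.main}]\label{T.add}
Let $X,Y$ be curves over $k$, with $Y$ of genus $\ge 2$, and suppose that $X$ has a $k$-morphism to $\P_1$ of degree $d\ge 2$. If all but finitely many of the fields in $\LL(X)$ of degree $d$ over $k$ belong to $\LL(Y)$, then there is a non-constant $k$-morphism $X\to Y$.

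In particular, two curves $X,Y$ of genus $\ge2$ are isomorphic over $k$ as soon as $\LL(X)$ and $\LL(Y)$ agree, up to finitely many fields, in the degrees equal to their gonalities.
\end{theorem}

This will be deduced from the next result, which is the heart of the paper.

\begin{theorem}\label{T.pencil}
Let $X,Y$ be curves over $k$, with $Y$ of genus $\ge2$, and suppose that there is no non-constant $k$-morphism $X\to Y$. Let $\varphi:X\to\P_1$ be a $k$-morphism of degree $d\ge2$ and let $T\subset k$ be a thin set. Consider the elements $t\in k-T$ such that $\varphi^{-1}(t)=\Spec L_t$ for a field $L_t$ of degree $d$ over $k$, and
$$
Y(L_t)=Y(k).
$$
These elements are dense in $\prod_{v\in S}k_v$, for every finite set $S$ of places of $k$.
\end{theorem}

The assumption on morphisms is necessary. Indeed, $Y(k)$ is finite by Faltings' theorem, so a non-constant $k$-morphism $X\to Y$ gives a point in $Y(L_t)-Y(k)$ for all but finitely many of the fields $L_t$.

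\begin{example}\label{Ex.squares}
Let $F,G\in k[x]$ be squarefree, with $\deg F\ge1$ and $\deg G\ge5$. Then:

\smallskip

{\it If for every $t\in k$ there exists $s\in k$ with $F(t)\in G(s)\cdot (k^*)^2$, then $G(h(x))=F(x)q(x)^2$ for some non-zero $h,q\in k(x)$.}

\smallskip

To see this, take for $X,Y$ the smooth models of $u^2=F(x)$ and $v^2=G(y)$, and let $\varphi=x$. Theorem \ref{T.pencil} forces the existence of a non-constant $k$-morphism $\psi:X\to Y$. The involution $u\mapsto -u$ acts as $-1$ on the regular differentials of $X$, and $y$ is the ratio of the regular differentials $y\,dy/v$ and $dy/v$. Hence $y\circ\psi=h(x)$ with $h\in k(x)$. The function $v\circ\psi$ has its square in $k(x)$, but does not lie in $k(x)$, since $Y$ is not rational. So it equals $u\,q(x)$.
\end{example}

\subsection{Hilbert irreducibility}

Theorem \ref{T.pencil} is a statement on rational points in a fibration. The set $Y(L_t)$ is the set of $k$-points of a twisted form $W_t$ of $Y^d$, and the $W_t$ are the fibers of a variety $W$ over an open subset of the line. We seek fibers without rational points off the diagonal. Thus we need a version of Hilbert's Irreducibility Theorem for fibers of dimension $d$.

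\smallskip

The closest earlier result is due to {\sc Bresciani} \cite{B}. Assuming the weak Bombieri--Lang conjecture, he proved that a fibration over the line which is surjective on rational points has a section, provided all the subvarieties of its geometric generic fiber are of general type. His method is to pull the fibration back to an elliptic curve and to apply general results of {\sc Koll\'ar} and {\sc Viehweg} on Kodaira dimensions. The existence of one $t$ as in Theorem \ref{T.pencil} should be obtainable also by applying his theorem to the above fibration. We shall give a direct proof, which yields the density as well.

The technique of testing an image set against the values of a function on an auxiliary group of positive rank, and of deriving weak approximation from the group law, is found in the work of {\sc Corvaja--Zannier} (\cite{CZbook}, Thm.~3.47, and \cite{CZ}, \S 4), where it is combined with the theorems of Faltings and Vojta.

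\smallskip

The conclusion extends to a source of any dimension.

\begin{theorem}\label{T.higher}
Let $V/k$ be a variety of positive dimension and let $Y/k$ be a curve of genus $\ge 2$. The closed points $P\in V$ with $Y(k(P))=Y(k)$ are Zariski-dense if and only if there is no non-constant rational map from $V$ to $Y$ defined over $k$.
\end{theorem}

\subsection{An overview of the arguments}

{\tt An abelian surface}. We let $t$ run through the values at rational points of a function $f$ on a surface $A=E\times E$, where $E$ is an elliptic curve. This function is constructed in \S \ref{S.pencil}. If each $L_t$ carries a new point of $Y$, we obtain a variety $Z$, dominating $A$ and with dense rational points, together with a rational map $\psi$ from $X\times_{\P_1}Z$ to $Y$.

\smallskip

{\tt Collisions}. Above the branch points of $\varphi$, either the conjugates of $\psi$ collide or the map $Z\to A$ is not smooth. Both phenomena contribute to the canonical class of $Z$. In \S \ref{S.geom} we use this to reduce to the case when $Z$ is an \'etale cover of $A$.

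\smallskip

{\tt A degenerate fiber}. It remains to descend $\psi$ to $X$, and this is why we work with a surface. One fiber of $f$ is a union of elliptic curves, which $\psi$ must contract. Then $\psi$ contracts all the fibers, and so it factors through $X$.

\smallskip

The theorems in genus $\ge2$ are proved in \S \ref{S.proofs}. Section \ref{S.low} treats genus $0$ and $1$, and \S \ref{S.higher} contains the proof of Theorem \ref{T.higher}.

\section{Covers of abelian varieties and an auxiliary pencil}\label{S.pencil}

We call a variety over $\kb$ {\it potentially dense} if it has a model over some number field on which the rational points are Zariski-dense. This property is inherited by the target of a dominant rational map. By the Chevalley--Weil theorem it is inherited also by connected finite \'etale covers of normal projective varieties.

The following consequence of Theorem BL is well known.

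\begin{lemma}\label{L.etale}
Let $A$ be an abelian variety over $\kb$ and let $V\to A$ be a finite surjective morphism, with $V$ a normal and potentially dense variety. Then $V\to A$ is \'etale.
\end{lemma}

\begin{proof}
By a theorem of {\sc Kawamata} (\cite{K}, Thm.~13), a normal variety finite over an abelian variety has a finite \'etale cover of the form $B\times V'$, where $B$ is an abelian variety and $V'$ is of general type or a point. Here $V'$ is potentially dense, so it is a point by Theorem BL. Then $B\to V\to A$ is a finite surjective morphism between abelian varieties, hence \'etale. Therefore $V\to A$ is \'etale.
\end{proof}

{\tt The pencil}. Let $E$ be the elliptic curve $y^2=x^3-2$, on which $(3,5)$ is a point of infinite order. The function $g=x/(x-1)$ has two simple zeros and two simple poles on $E$. We put
$$
A=E\times E,\qquad f_0(P_1,P_2)=\frac{g(P_1)}{g(P_2)}.
$$
The polar divisor of $f_0$ consists of two horizontal and two vertical copies of $E$, so it is ample. The function $f_0$ is undefined exactly at the eight points where $g(P_1)=g(P_2)\in\{0,\infty\}$, and near each of them it is the ratio of two local coordinates. Let $\hat A$ be the blow-up of $A$ at these points. Then $f_0$ defines a morphism $\hat A\to\P_1$, of which the exceptional curves are sections.

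We shall use functions $f=\mu\circ f_0$ with $\mu\in{\rm PGL}_2(k)$. We denote by $\hat f:\hat A\to\P_1$ the corresponding morphism, and by $D_b$ the divisor on $A$ which is the direct image of the fiber $\hat f^*(b)$. Over $\kb$ the following properties hold, whatever $\mu$ is:

\smallskip

(i) $\hat f$ has a section;

(ii) $\hat f$ has a fiber all of whose components are smooth curves of genus $1$;

(iii) every $D_b$ is ample, and it is reduced if $b$ is not a critical value of $\hat f$.

\begin{lemma}\label{L.pencil}
Let $\varphi:X\to\P_1$ be a non-constant morphism of curves over $k$, let $S$ be a finite set of places, and let $U\subset\prod_{v\in S}k_v$ be open and non-empty. One can choose $\mu$ so that moreover:

\smallskip

{\rm (iv)} no branch point of $\varphi$ is a critical value of $\hat f$;

{\rm (v)} the set $\Sigma$ of the points $a\in A(k)$ at which $f$ is defined and $f(a)\in k\cap U$ is Zariski-dense in $A$.
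\end{lemma}

\begin{proof}
Take $t_0\in k\cap U$, and a point $a_0=(P_1,P_2)\in A(k)$ at which $f_0$ is defined and takes a non-critical value. The $\mu$ with $\mu(f_0(a_0))=t_0$ form a coset of a Borel subgroup of ${\rm PGL}_2$. On this coset the rational points are dense, and (iv) is a non-empty Zariski-open condition. We choose $\mu$ accordingly, so that $f(a_0)=t_0$.

By continuity there are neighbourhoods $N_i$ of $P_i$ in the compact group $\prod_{v\in S}E(k_v)$ such that $\Sigma$ contains $(N_1\cap E(k))\times(N_2\cap E(k))$. An infinite subgroup of a compact group meets every neighbourhood of each of its points in an infinite set. So both factors are infinite, which gives (v).
\end{proof}

\section{Maps from a fiber product to a curve}\label{S.geom}

In this section we work over $\kb$. We fix a morphism $\varphi:X\to\P_1$ of degree $\ge2$, a curve $Y$ of genus $\ge2$, and a function $f$ satisfying (i)--(iv). We embed the field $\kb(t)$ in $\kb(X)$ through $\varphi$ and in $\kb(A)$ through $f$.

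\begin{proposition}\label{P.main}
Let $K\supset\kb(A)$ be the function field of a potentially dense variety. Then $K_X:=K\otimes_{\kb(t)}\kb(X)$ is a field, and every point $\psi\in Y(K_X)-Y(K)$ lies in $Y(\kb(X))$.
\end{proposition}

To avoid a clash of notation, we write $\omega_V$ for a canonical divisor of a normal variety $V$.

\begin{proof}
{\tt Step 1: the Galois closure}. Let $A'$ be the normalization of $A$ in the algebraic closure of $\kb(A)$ in $K$. It is potentially dense, so $A'\to A$ is \'etale by Lemma \ref{L.etale}. Put $\hat A'=A'\times_A\hat A$ and let $\hat f':\hat A'\to\P_1$ be the morphism induced by $\hat f$.

Since $\P_1$ is simply connected, a section of $\hat f$ lifts to a section of $\hat f'$. The generic fiber of $\hat f'$ is thus smooth and connected, with a rational point, hence geometrically connected. It follows that $\kb(t)$ is algebraically closed in $\kb(A')$, and so in $K$.

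Let $C\to\P_1$ be the Galois closure of $\varphi$, with group $G$. By what we have just seen,
$$
\tilde K:=K\otimes_{\kb(t)}\kb(C)
$$
is a field, Galois over $K$ with group $G$. It contains $K_X$, which is therefore a field.

Let $\psi\in Y(K_X)-Y(K)$ and let $\psi_1,\ldots,\psi_n\in Y(\tilde K)$ be its distinct conjugates under $G$. Then $n\ge2$ and the $\psi_i$ are non-constant. The subfield $\tilde K_1$ of $\tilde K$ generated by $\kb(A)$, $\kb(C)$ and the fields $\psi_i^*\kb(Y)$ is stable under $G$. If $K_1$ is its field of invariants, we have $\tilde K_1=K_1\otimes_{\kb(t)}\kb(C)$ on comparing degrees, and so $\psi$ is defined over $K_1\otimes_{\kb(t)}\kb(X)$. Also, $\kb(A)\subset K_1\subset K$, so $K_1$ satisfies our hypothesis.

Replacing $K$ by $K_1$ (and $A'$ accordingly), we assume from now on that $\tilde K=\tilde K_1$. Let $r$ be the transcendence degree of $K$ over $\kb(A)$. In the next two steps we suppose that $r\ge1$ and derive a contradiction.

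\medskip

{\tt Step 2: two ramification divisors}. The group $G$ acts on the normalization of the projective model of $\tilde K$ lying in $A\times C\times Y^n$. Let $Z$ be a projective desingularization of the quotient, and let $\rho:\tilde Z\to Z$ be the normalization of $Z$ in $\tilde K$. So $Z$ is a smooth projective model of $K$, the map $\rho$ is finite and Galois with group $G$, and we have morphisms
$$
\pi:\tilde Z\to A,\qquad \gamma:\tilde Z\to C,\qquad \psi_i:\tilde Z\to Y,
$$
where $\pi$ is $G$-invariant and $\gamma$ is $G$-equivariant. The morphism $(\pi,\psi_1,\ldots,\psi_n)$ is generically finite onto its image. After renumbering we may assume that
$$
\theta=(\pi,\psi_1,\ldots,\psi_r):\tilde Z\to A\times Y^r
$$
is dominant and generically finite.

Choose $\omega_Y$ effective and put $H_i=\psi_i^*\omega_Y$. Let $R_\theta$, $R_\rho$ be the ramification divisors of $\theta$, $\rho$, computed on the smooth locus of $\tilde Z$. Expressing $\omega_{\tilde Z}$ in two ways, and using $\omega_A\sim0$, we find
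\begin{equation}\label{E.can}
\rho^*\omega_Z\sim H_1+\cdots+H_r+(R_\theta-R_\rho).
\end{equation}

Let $D$ be a prime divisor on $\tilde Z$, let $I_D\subset G$ be the subgroup fixing $D$ pointwise, and let $e_D=\# I_D$. The coefficient of $D$ in $R_\rho$ is $e_D-1$, and $\ord_D$ is a multiple of $e_D$ on $K^*$. Let $\delta_D$ be the coefficient of $D$ in $R_\theta-R_\rho$.

Let $\alpha$ be a non-zero invariant $2$-form on $A$. The pull-back by $\theta$ of a local generator of the canonical sheaf is the wedge product of $\pi^*\alpha$ with a regular $r$-form. So the coefficient of $D$ in $R_\theta$ is at least the order to which $\pi^*\alpha$ vanishes along $D$, as a section of $\Omega^2_{\tilde Z}$. We distinguish three cases.

\smallskip

(a) {\it $\pi(D)=A$}. Then $t$ is non-constant on $D$, so $\gamma(D)=C$ and $I_D$ is trivial. Hence $\delta_D\ge0$.

\smallskip

(b) {\it $\pi(D)$ is a curve}. Let $w$ be a local equation for it at its generic point. There $\alpha$ is the wedge product of $dw$ with a regular $1$-form, so $\pi^*\alpha$ vanishes to order at least $\ord_Dw-1$. Hence
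$$
\delta_D\ge\ord_Dw-e_D\ge0.
$$

(c) {\it $\pi(D)$ is a point}. Let $w,w'$ be local coordinates at this point. The form $(dw/w)\wedge(dw'/w')$ has at most a simple pole along $D$, so $\pi^*\alpha$ vanishes to order at least $\ord_Dw+\ord_Dw'-1\ge 2e_D-1$. Hence $\delta_D\ge e_D>0$.

\smallskip

In particular, $R_\theta-R_\rho$ is effective.

Let us say that a Weil divisor $F$ on $\tilde Z$ is {\it dominated} if $m\rho^*\omega_Z-F$ is linearly equivalent to an effective divisor for some $m\ge1$. This property is preserved by sums, by linear equivalence, by the action of $G$, and by passing to a smaller divisor. By \eqref{E.can}, $H_1$ is dominated, and so is every prime divisor $D$ with $\delta_D>0$. Since $G$ permutes the $\psi_i$ transitively, all of $H_1,\ldots,H_n$ are dominated.

\medskip

{\tt Step 3: collisions of the conjugates}. The group $G$ is generated by the stabilizers $G_c$ of the points $c\in C$, because $\P_1$ is simply connected. It does not fix $\psi_1$. So we can find $c\in C$ and $\tau\in G_c$ such that $\psi_1\circ\tau=\psi_j$ with $j\ne1$. The image $b$ of $c$ in $\P_1$ is a branch point of $\varphi$. By (iii) and (iv), the divisor $D_b$ is ample and reduced.

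We claim that {\it every prime component $D$ of $\pi^*D_b$ is dominated}. By Step 2 this holds in case (c), and also in case (b) if $\ord_Dw>e_D$. So suppose that $D$ maps onto a component of $D_b$ and that $\ord_Dw=e_D$.

These conditions are $G$-invariant, and $\gamma(D)$ is a point above $b$. On replacing $D$ by a conjugate we may assume that $\gamma(D)=c$, whence $I_D\subset G_c$. Since $D_b$ is reduced, we may take for $w$ a local parameter of $\P_1$ at $b$, viewed in $\kb(t)$. As a function on $C$, it vanishes at $c$ to order $\#G_c$. Therefore
$$
\#G_c\le\ord_Dw=e_D=\#I_D,
$$
and we get $I_D=G_c$. Thus $\tau$ fixes $D$ pointwise, so $\psi_1=\psi_j$ on $D$. In other words, $D$ is a component of the effective divisor $(\psi_1,\psi_j)^*\Delta$, where $\Delta$ is the diagonal of $Y\times Y$.

Now $\omega_{Y\times Y}$ is ample, so $m\,\omega_{Y\times Y}-\Delta$ has no base points for large $m$. Pulling back, we see that $m(H_1+H_j)-D$ is linearly equivalent to an effective divisor. This proves the claim.

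It follows that $\pi^*D_b+H_1+\cdots+H_n$ is dominated. This divisor is big, being the pull-back of an ample divisor on $A\times Y^n$ by a morphism which is generically finite onto its image. Hence $\rho^*\omega_Z$ is big, and so is $\omega_Z$. Then $Z$ is of general type and potentially dense, against Theorem BL. We conclude that $r=0$.

\medskip

{\tt Step 4: descent to $X$}. We now know that $K=\kb(A')$. Consider the projective surface
$$
M=X\times_{\P_1}\hat A',
$$
with function field $K_X$. The maps $\hat f'$ and $\hat f$ have the same critical values, so $M$ is smooth by (iv). Since $Y$ embeds in an abelian variety, $\psi$ defines a morphism $M\to Y$.

The projection $p:M\to X$ is flat, and its fibers are fibers of $\hat f'$. By Step 1 they are connected, and $p$ has a section $s$. By (ii), all the components of one fiber are \'etale covers of curves of genus $1$. These are contracted by $\psi$, because $Y$ has genus $\ge2$.

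So $\psi^*\omega_Y$ has degree $0$ on one fiber of $p$, hence on all of them. Since $\omega_Y$ is ample, $\psi$ is constant on each fiber. Thus $\psi=(\psi\circ s)\circ p$, which means that $\psi\in Y(\kb(X))$.
\end{proof}

\section{Proofs of the main results in genus at least two}\label{S.proofs}

\begin{proof}[Proof of Theorem \ref{T.pencil}]
Let $U\subset\prod_{v\in S}k_v$ be open and non-empty. By Hilbert's theorem we may enlarge $T$ so that $\varphi^{-1}(t)$ is the spectrum of a field $L_t$ for all $t\in k-T$. Given a thin set and a finite set $S$ of places, there is a finite set $S'$ of places, disjoint from $S$, such that the thin set is not dense in $\prod_{v\in S'}k_v$ (\cite{S}, Thm.~3.5.3). So, on enlarging $S$ and replacing $U$ by its product with a suitable open set, we may assume that $T$ does not meet $U$.

Suppose by contradiction that $Y(L_t)\ne Y(k)$ for all $t\in k\cap U$. Let $f$ and $\Sigma$ be as in Lemma \ref{L.pencil}.

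Let $B\subset\A^1$ be the complement of the branch points of $\varphi$, and let $W\to B$ be the Weil restriction of $Y\times\varphi^{-1}(B)$ along the finite \'etale map $\varphi^{-1}(B)\to B$. This is a projective $B$-scheme such that
$$
W(B')=Y(X\times_{\P_1}B')
$$
for every $B$-scheme $B'$. The maps to $Y$ which factor through $B'$ are parametrized by a closed subscheme $W_0\simeq Y\times B$, the diagonal. Above $t\in k\cap U$, the $k$-points of $W$ and of $W_0$ form the sets $Y(L_t)$ and $Y(k)$ respectively.

For each $a\in\Sigma$ we can therefore choose $w_a\in W(k)-W_0(k)$ above $f(a)$. By (v), the Zariski closure of the set of the points $(a,w_a)$ in $A\times W$ has an irreducible component $Z$ dominating $A$. The points $(a,w_a)$ lying on $Z$ are dense in $Z$. Hence $Z$ is geometrically integral and potentially dense, it is not contained in $A\times W_0$, and the map $Z\to W\to B$ agrees with the one induced by $f$.

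So the generic point of $Z$ provides a point
$$
\psi\in Y\big(k(Z)\otimes_{k(t)}k(X)\big)
$$
which does not belong to $Y(\kb(Z))$. By Proposition \ref{P.main}, applied with $K=\kb(Z)$, it belongs to $Y(\kb(X))$. Being fixed by $\Gal(\kb/k)$, it lies in $Y(k(X))$, and it is not constant. This gives a non-constant $k$-morphism $X\to Y$, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.add}]
Let $\varphi:X\to\P_1$ have degree $d$, and let $k'/k$ be a finite Galois extension containing the finitely many exceptional fields. By Hilbert's theorem over $k'$ and \cite{S}, Prop.~3.2.1, the $t\in k$ such that $\varphi^{-1}(t)$ is not integral over $k'$ form a thin set $T\subset k$.

If there were no non-constant $k$-morphism $X\to Y$, Theorem \ref{T.pencil} would give $t\notin T$ with $Y(L_t)=Y(k)$. Embed $L_t$ in $\kb$. It belongs to $\LL(X)$ and has degree $d\ge2$, so it does not belong to $\LL(Y)$. But $L_t\not\subset k'$, since $t\notin T$. This contradiction proves the first assertion.

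For the second one, we obtain non-constant $k$-morphisms $X\to Y$ and $Y\to X$. Their composition is an endomorphism of a curve of genus $\ge2$, so it has degree $1$ by the Riemann--Hurwitz formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.main} when one of the curves has genus $\ge2$]
Say that this curve is $Y$. By the first part of Theorem \ref{T.add}, $X$ dominates $Y$, so $X$ has genus $\ge2$ as well. The second part shows that $X\simeq Y$ over $k$.
\end{proof}

\section{Curves of genus zero and one}\label{S.low}

Nothing in this section depends on Theorem BL.

\subsection{End of the proof of Theorem \ref{T.main}}

\begin{lemma}\label{L.conic}
If $X$ has genus $0$, then $\LL(X)$ consists of all the finite extensions $L/k$ with $X(L)\ne\emptyset$.
\end{lemma}

\begin{proof}
If $X(L)\neq\emptyset$, then $X_L\simeq\P_1$. So $X(L)$ is the set of $k$-points of a $k$-rational variety of dimension $[L:k]$, the Weil restriction of $X_L$. The points defined over the finitely many proper subextensions of $L/k$ lie in a closed subset of smaller dimension. Any other $k$-point generates $L$.
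\end{proof}

Let $\LL(X)=\LL(Y)$. After \S \ref{S.proofs}, it remains to treat the case when $X$ has genus $0$ and $Y$ has genus at most $1$.

\smallskip

Suppose first that $Y$ has genus $1$. Choose a finite extension $k'/k$ over which $X$ has a point and all the endomorphisms of the Jacobian of $Y$ are defined. For a curve of positive genus satisfying this last condition, {\sc Mazur} and {\sc Rubin} (\cite{MR}, Thm.~1.3) prove that there are non-trivial cyclic extensions $L/k'$ with $Y(L)=Y(k')$. Such a field is not in $\LL(Y)$, while it is in $\LL(X)$ by Lemma \ref{L.conic}. So this case does not occur.

\smallskip

Hence $X$ and $Y$ are conics. A conic over $k$ is determined up to isomorphism by the finite set of places at which it has no local point. If $X\not\simeq Y$, we may then assume by symmetry that $X(k_v)\ne\emptyset$ and $Y(k_v)=\emptyset$ for some place $v$.

Choose $a\in k^*$ which is a square at $v$ and a non-square at each place where $X$ has no local point, and put $L=k(\sqrt a)$. A conic over a local field has points over every quadratic extension, so $X(L)\ne\emptyset$ by the Hasse principle. On the other hand $L$ embeds in $k_v$, so $Y(L)=\emptyset$. By Lemma \ref{L.conic} this contradicts $\LL(X)=\LL(Y)$, and Theorem \ref{T.main} is proved. \qed

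\subsection{Elliptic curves with the same fields (Proof of Theorem \ref{T.one})}

A single isogeny shrinks the field of definition of many points. However, we are free to let the isogeny depend on the point.

\begin{lemma}\label{L.isog}
Let $E',E''$ be elliptic curves over $k$. Suppose that for every integer $N\ge1$ there is a $k$-isogeny $E'\to E''$ of degree prime to $N$. Then $\LL(E')\subset\LL(E'')$.
\end{lemma}

\begin{proof}
Let $P\in E'(\kb)$. There are finitely many differences $\sigma P-P$ with $\sigma\in\Gal(\kb/k)$; let $N\ge 1$ annihilate those which are torsion. Take a $k$-isogeny $\iota:E'\to E''$ of degree prime to $N$. If $\sigma$ fixes $\iota(P)$, then $\sigma P-P$ lies in $\ker\iota$. It is then killed by both $N$ and $\deg\iota$, so it vanishes. Hence $k(\iota(P))=k(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.one}]
We use standard facts on complex multiplication, for which see \cite{Si}, Ch.~II. Let $F$ be an imaginary quadratic field of class number at least $m$, with ring of integers $\OO$. Let $k$ be its Hilbert class field, and let $E_0/k$ be an elliptic curve whose ring of $k$-endomorphisms is $\OO$.

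For a non-zero ideal $\mathfrak a\subset\OO$ put $E_{\mathfrak a}=E_0/E_0[\mathfrak a]$, an elliptic curve over $k$. Ideals in distinct classes give distinct $j$-invariants. Ideals in the same class give curves isomorphic {\it over $k$}, because multiplication by $\lambda\in\OO-\{0\}$ induces a $k$-isomorphism $E_{\lambda\mathfrak a}\simeq E_{\mathfrak a}$.

Given $\mathfrak a,\mathfrak b$ and $N\ge1$, choose an ideal $\mathfrak c\subset\OO$ prime to $N$ in the class of $\mathfrak a^{-1}\mathfrak b$. The natural map $E_{\mathfrak a}\to E_{\mathfrak a\mathfrak c}\simeq E_{\mathfrak b}$ is a $k$-isogeny whose degree is the norm of $\mathfrak c$, hence prime to $N$. By Lemma \ref{L.isog} and symmetry, $\LL(E_{\mathfrak a})=\LL(E_{\mathfrak b})$. It now suffices to take $m$ ideals in distinct classes.
\end{proof}

\begin{example}
For $F=\Q(\sqrt{-5})$ we find two elliptic curves over $k=\Q(i,\sqrt5)$, with $j$-invariants $632000\pm282880\sqrt5$, whose algebraic points generate exactly the same fields.
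\end{example}

\begin{remark}
We have not classified the pairs of curves of genus $1$ with the same set of fields. In particular, we do not know whether there are such pairs with distinct $j$-invariants over $\Q$, or without complex multiplication. The method of \S \ref{S.geom} gives nothing here, since $\omega_Y\sim 0$.
\end{remark}

\section{Varieties of higher dimension}\label{S.higher}

\begin{proof}[Proof of Theorem \ref{T.higher}]
Suppose that there is a non-constant rational map from $V$ to $Y$ over $k$. A closed point $P$ in its domain with $Y(k(P))=Y(k)$ is sent to the finite set $Y(k)$. So these points are not dense.

Conversely, suppose that there is no such map. The question is birational, so we may take $V$ smooth and projective, of dimension $n$ in $\P_N$. Let $V^\circ\subset V$ be open and non-empty. It is enough to find a curve $X\subset V$ over $k$, meeting $V^\circ$, without non-constant $k$-morphisms to $Y$. Indeed, Theorem \ref{T.pencil} then gives infinitely many closed points $P\in X$ with $Y(k(P))=Y(k)$, and almost all of them lie in $V^\circ$.

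For $n=1$ we take $X=V$, so let $n\ge2$. Let $\Pi$ be the $k$-rational variety of $(n-1)$-tuples of hyperplanes, and let $I\subset V\times\Pi$ be the incidence variety. By Bertini's theorem, above a dense open set $\Pi^\circ\subset\Pi$ it is a smooth family of curves, all meeting $V^\circ$.

Let $\mathcal H\to\Pi^\circ$ be the scheme parametrizing the non-constant morphisms from these curves to $Y$. It is of finite type, the degrees being bounded by the Riemann--Hurwitz formula, and its fibers are finite by the theorem of de Franchis.

A rational section of $\mathcal H\to\Pi^\circ$ over $k$ would give a non-constant rational map from $I$ to $Y$. The fibers of $I\to V$ are products of projective spaces, so this map would factor through $V$, which is excluded. Thus the image of $\mathcal H(k)$ in $\Pi^\circ(k)$ is thin. By Hilbert's theorem some point of $\Pi^\circ(k)$ lies outside it, and the curve above this point is the required $X$.
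\end{proof}

\end{document}
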